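\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\pdd}{\operatorname{pdd}}

\begin{document}

\title{Quantitative multiple recurrence along convex quadrilaterals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Convex quadrilaterals are the only four-point patterns in dimension at least two for which a polynomial lower bound in the popular difference problem has not been ruled out. The known general upper bound for them has exponent $5$. Let $P\subseteq\Z^2$ be a convex quadrilateral whose affine relation has height $H>486$, and let $\ell<1+\frac45\log_3(H/2)$. We prove the following.
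\begin{itemize}
\item Some ergodic $\Z^2$-system contains a set $A$ with
$$\mu\Bigl(\bigcap_{i=0}^{3}T_{nP_i}^{-1}A\Bigr)<\mu(A)^{\ell}\quad\text{for all } n\neq0.$$
\item The popular difference density of $P$ at density $\alpha$ is less than $\alpha^{\ell}$ for all small $\alpha$.
\item As a consequence, any given polynomial lower bound fails for all but finitely many affine types of four-point patterns in dimension at least two.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quantitative recurrence and popular differences}

By a theorem of Khintchine \cite{K}, a set $A$ in a measure preserving system satisfies $\mu(A\cap T^{-n}A)>\mu(A)^2-\epsilon$ for a set of $n$ with bounded gaps. Bergelson, Host and Kra \cite{BHK} obtained the corresponding bounds for progressions of length three and four in ergodic systems, and showed that no power of $\mu(A)$ works for length five. For two commuting transformations, Chu \cite{Chu} proved a bound with exponent $4$. Donoso and Sun \cite{DS} showed that this exponent is optimal, and that no exponent works for three commuting transformations.

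These statements have finite counterparts. For a finite pattern $P\subseteq\Z^r$, the \emph{popular difference density} $\pdd_P(\alpha)$ is the largest number with the following property: for every $\epsilon>0$ and all large $N$, each $A\subseteq[N]^r$ with $|A|\geq\alpha N^r$ contains at least $(\pdd_P(\alpha)-\epsilon)N^r$ translates of $dP$, for some integer $d\ne0$. It equals $\alpha^3$ for three points in $\Z$, by Green \cite{Gr}, and $\alpha^4$ for $\{0,a,b,a+b\}\subseteq\Z$, by Green and Tao \cite{GT}. For three non-collinear points in $\Z^2$ it is $\alpha^{4-o(1)}$ as $\alpha\to0$ \cite{Man,FSSSZ,Ber}.

By a \emph{convex quadrilateral} we mean a set of four points of $\Z^2$ in strictly convex position. For four points in dimension at least two, the known upper bounds are due to Sah, Sawhney and Zhao \cite{SSZ}, the case of affine dimension three being from \cite{FSSSZ}.

\begin{thm}[\cite{FSSSZ,SSZ}]\label{Thm:SSZ}
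Let $r\geq2$ and let $P\subseteq\Z^r$ have four points.
\begin{enumerate}
\item If $r=2$ and $P$ is a convex quadrilateral, then $\pdd_P(\alpha)<\alpha^{5-o(1)}$ as $\alpha\to0$.
\item In every other case there is $c>0$ such that $\pdd_P(\alpha)<\alpha^{c\log(1/\alpha)}$ for all $0<\alpha<1/2$.
\end{enumerate}
\end{thm}

They pose the problem of improving this theorem. Since the second case admits no polynomial lower bound, what remains to be asked is:

\begin{ques}\label{Q:main}
Given $\ell\geq5$, for which convex quadrilaterals $P$ is $\pdd_P(\alpha)\geq\alpha^{\ell}$ for all small $\alpha$? In particular, is $5$ the correct exponent?
\end{ques}

The closest earlier result is also in \cite{SSZ}: for each $\ell$ there is a specially chosen four-point pattern in $\Z$ with $\pdd_P(\alpha)<\alpha^\ell$ for small $\alpha$. This can be pulled back to those quadrilaterals that project onto the chosen pattern. We show that \emph{every} convex quadrilateral, with finitely many exceptions for each $\ell$, behaves in this way.

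For a convex quadrilateral $P=\{P_0,P_1,P_2,P_3\}$ there are integers $\pi_0,\dots,\pi_3$ with no common factor, unique up to a common sign, such that
\[
\sum_{i=0}^3\pi_i=0,\qquad \sum_{i=0}^3\pi_iP_i=0 .
\]
Two of them are positive and two are negative. We call $\pi=(\pi_0,\dots,\pi_3)$ the \emph{relation} of $P$ and $H(P)=\max_i|\pi_i|$ its \emph{height}. The relation determines $P$ up to an invertible rational affine map, so there are finitely many affine types of bounded height. Parallelograms have height $1$. For positive integers $a,b$, the quadrilateral $\{(0,0),(1,0),(0,1),(a,b)\}$ has height $a+b-1$. Put
\[
\ell(P)=1+\tfrac45\log_3\bigl(H(P)/2\bigr),
\]
so that $\ell(P)>5$ exactly when $H(P)>486$.

Our first result concerns recurrence. For the quadrilateral just mentioned, it describes the triple $(T_1,T_2,T_1^aT_2^b)$, which lies between the two commuting cases treated in \cite{DS}.

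\begin{thm}\label{Thm:Ergodic}
Let $P$ be a convex quadrilateral with $H(P)>486$. There is an ergodic system $(X,\mathcal X,\mu,(T_\n)_{\n\in\Z^2})$ such that for each $\ell<\ell(P)$ one can find $A\in\mathcal X$ with $\mu(A)>0$ and
\[
\mu\bigl(T_{nP_0}^{-1}A\cap T_{nP_1}^{-1}A\cap T_{nP_2}^{-1}A\cap T_{nP_3}^{-1}A\bigr)<\mu(A)^{\ell}
\]
for all integers $n\neq0$.
\end{thm}

The same exponent is obtained for finite sets.

\begin{thm}\label{Thm:Finite}
Let $P$ be a convex quadrilateral with $H(P)>486$, and let $\ell<\ell(P)$. Then $\pdd_P(\alpha)<\alpha^{\ell}$ for all sufficiently small $\alpha>0$.
\end{thm}

Thus the exponent $5$ can be correct for at most finitely many affine types, and the same is true of any other exponent.

\begin{thm}\label{Thm:Exceptions}
Let $\ell\geq5$, let $r\geq2$ and let $P\subseteq\Z^r$ have four points. Then $\pdd_P(\alpha)<\alpha^{\ell}$ for all sufficiently small $\alpha>0$, unless $r=2$ and $P$ is one of the convex quadrilaterals of height at most $2\cdot3^{5(\ell-1)/4}$. These form finitely many affine types.
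\end{thm}

This is false in dimension one, where the patterns $\{0,a,b,a+b\}$ give infinitely many affine types with exponent $4$.

Our results fall short of a full answer to Question \ref{Q:main}. They do not decide whether the decay is superpolynomial for a fixed convex quadrilateral, and they give nothing new for parallelograms. See Remark \ref{Rem:limits}.

\subsection{Notation and conventions}

We write $[N]=\{1,\dots,N\}$, $\T=\mathbb R/\Z$ and $e(t)=\exp(2\pi it)$. For $t\in\T$, the distance from $t$ to $0$ is $\|t\|$, and $|I|$ is the Haar measure of $I\subseteq\T$. A \emph{system} is a probability space with a measure preserving action $(T_\n)_{\n\in\Z^2}$. It is \emph{ergodic} if every function in $L^2$ that is invariant under all the $T_\n$ is constant.

A \emph{quadratic form} is a nonzero form $q$ in two variables with integer coefficients, unless rational coefficients are specified. Its \emph{rank} is the rank of the bilinear form
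\[
\beta(\x,\mathbf y)=q(\x+\mathbf y)-q(\x)-q(\mathbf y).
\]
As $\beta$ has integer coefficients, $\beta(\bu,\n)\in\T$ is defined for $\bu\in\T^2$ and $\n\in\Z^2$. None of our statements changes if $P$ is translated or relabelled. Throughout,
\[
\nu=(\nu_0,\nu_1,\nu_2,\nu_3)=(-3,1,1,1).
\]

\section{Combinatorial constructions}\label{Sec:Comb}

We follow the scheme used by Donoso and Sun \cite{DS}, which in turn draws on \cite{BHK}. One builds a large configuration-free set from digit expansions, in the manner of Salem and Spencer \cite{SS} and Behrend \cite{Beh}. One then thickens it to a union of small cells and places it in the fibre of an affine nilsystem, so that a multiple return forces all the points into one cell. The link between four-point recurrence and solution-free sets is also studied in \cite{DLMS}.

Behrend's method applies to the equation with coefficients $\nu$. For non-convex patterns, Sah, Sawhney and Zhao \cite{SSZ} find quadratic phases that satisfy an equation of this kind exactly. For convex patterns we ask only that the equation agree with $\nu$ modulo a large integer. Using a congruence in this way, through the first digit at which a solution is not constant, goes back to Ruzsa \cite{Ru}; see also \cite{AFS,GS}. The new ingredient is Theorem \ref{Thm:Equation}, which produces a large modulus for every quadrilateral of large height.

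\subsection{Solution-free subsets of $\mathbb N$ and $\T$}

\begin{defn}
Let $\lambda\in\Z^4$ satisfy $\sum_i\lambda_i=0$. We say that $\lambda$ is \emph{convex modulo $M$} if $\lambda\equiv u\nu\pmod M$ for some integer $u$ coprime to $M$. A subset of an abelian group is \emph{$\lambda$-free} if every solution of $\sum_i\lambda_ix_i=0$ in it has $x_0=x_1=x_2=x_3$.
\end{defn}

\begin{thm}\label{Thm:Free}
Let $\lambda$ be convex modulo $M\geq4$, and let $\gamma>1/\log_3M$. For all large $L$, the set $\{0,\dots,L-1\}$ has a $\lambda$-free subset with at least $L^{1-\gamma}$ elements.
\end{thm}

\begin{proof}
Put $m=\lceil M/3\rceil$, so that $3(m-1)<M$, and put $K=\sum_i|\lambda_i|$. Let $k\geq1$. The squared Euclidean norm takes at most $km^2$ values on $\{0,\dots,m-1\}^k$. Hence it has a constant value $R$ on a subset $D$ with $|D|\geq m^k/(km^2)$.

We claim that for $v_0,\dots,v_3\in D$,
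\begin{equation}\label{Eq:digit}
\sum_i\lambda_iv_i\equiv0\pmod M\quad\Longrightarrow\quad v_0=v_1=v_2=v_3 .
\end{equation}
Indeed, the congruence gives $v_1+v_2+v_3-3v_0\equiv0\pmod M$. Each coordinate of this vector has absolute value at most $3(m-1)<M$, so the vector is zero. Therefore
\[
\sum_{i=1}^3|v_i-v_0|^2=6R-2\langle v_0,3v_0\rangle=0 .
\]

Now use $D$ as a set of digits in base $M$, and define
\[
E=\Bigl\{\sum_{t=0}^{k-1}M^tv^{(t)}: v^{(t)}\in D\Bigr\}\subseteq\{0,\dots,M^k-1\}^k .
\]
Then $|E|=|D|^k$. Suppose that $y_0,\dots,y_3\in E$ are not all equal and that $\sum_i\lambda_iy_i=0$. Let $t$ be the least index for which their digits $v_0^{(t)},\dots,v_3^{(t)}$ are not all equal. The earlier digits contribute nothing to the sum, because $\sum_i\lambda_i=0$. Dividing by $M^t$ and reducing modulo $M$, we get $\sum_i\lambda_iv_i^{(t)}\equiv0\pmod M$, contrary to \eqref{Eq:digit}. So $E$ is $\lambda$-free.

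Let $Q=KM^k$ and define $\phi\colon\Z^k\to\Z$ by $\phi(z_1,\dots,z_k)=\sum_{s}z_sQ^{s-1}$. This homomorphism vanishes on no nonzero vector whose coordinates all have absolute value less than $Q$. For $y_i\in E$, both $y_0-y_1$ and $\sum_i\lambda_iy_i$ have coordinates of this size. Thus $\phi(E)$ is a $\lambda$-free subset of $\{0,\dots,Q^k-1\}$ with $|D|^k$ elements.

Given a large $L$, take the largest $k$ with $(KM^k)^k\leq L$. Then
\[
\log L=k^2\log M+O(k),\qquad \log|\phi(E)|\geq k^2\log(M/3)-O(k\log k),
\]
with implied constants depending on $\lambda$ and $M$. The ratio of the second quantity to the first is at least $1-1/\log_3M-o(1)$, as required.
\end{proof}

We will use this result in the following thickened form.

\begin{thm}\label{Thm:Circle}
Let $\lambda$ be convex modulo $M\geq4$, and let $0<\eta<\log_3M$. For all sufficiently small $\alpha>0$ there is a finite union of intervals $I\subseteq\T$ with $|I|=\alpha$ such that
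\[
w_0,\dots,w_3\in I\ \text{ and }\ \sum_i\lambda_iw_i=0\quad\Longrightarrow\quad\|w_i-w_0\|<\alpha^{\eta}\ \text{ for all } i .
\]
\end{thm}

\begin{proof}
Fix $\gamma$ with $1/\log_3M<\gamma<1/\eta$, and put
\[
K=\sum_i|\lambda_i|,\qquad L=\bigl\lfloor(4K^2\alpha)^{-1/\gamma}\bigr\rfloor,\qquad \delta=\frac1{4K^2L}.
\]
For small $\alpha$ we have $\delta<\alpha^\eta$, and Theorem \ref{Thm:Free} gives a $\lambda$-free set $\Lambda\subseteq\{0,\dots,L-1\}$ with $|\Lambda|\geq L^{1-\gamma}$. Let
\[
I'=\bigcup_{x\in\Lambda}\Bigl[\frac{x}{2KL},\frac{x}{2KL}+\delta\Bigr).
\]
These intervals are disjoint, so $|I'|\geq L^{-\gamma}/(4K^2)\geq\alpha$. Take $I\subseteq I'$ to be a finite union of intervals of measure $\alpha$.

Suppose that $w_i\in I$ and $\sum_i\lambda_iw_i=0$ in $\T$. Represent $w_i$ by $x_i/(2KL)+\epsilon_i$, where $x_i\in\Lambda$ and $0\leq\epsilon_i<\delta$. Each representative lies in $[0,1/(2K))$. Their weighted sum is thus an integer of absolute value less than $1/2$, and so is zero. It follows that
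\[
\Bigl|\sum_i\lambda_ix_i\Bigr|=2KL\Bigl|\sum_i\lambda_i\epsilon_i\Bigr|\leq2K^2L\delta=\frac12 .
\]
Hence $\sum_i\lambda_ix_i=0$. The $x_i$ are therefore equal, and $\|w_i-w_0\|<\delta$.
\end{proof}

\subsection{Equations carried by a quadrilateral}

\begin{defn}
Let $q$ be a quadratic form and let $\lambda\in\Z^4$. We say that $P=\{P_0,\dots,P_3\}$ \emph{carries} the pair $(q,\lambda)$ if
\[
\sum_{i=0}^3\lambda_i\,q(\x+nP_i)=0\quad\text{for all }\x\in\Z^2,\ n\in\Z .
\]
\end{defn}

This property is unaffected by translating $P$. Expanding in powers of $n$, we see that it is equivalent to
\begin{equation}\label{Eq:carry}
\sum_i\lambda_i=0,\qquad\sum_i\lambda_i\beta(\,\cdot\,,P_i)=0,\qquad\sum_i\lambda_iq(P_i)=0 .
\end{equation}

A pattern in $\Z$ has only one such equation, up to scaling. A quadrilateral has one for each generic direction of projection, and this free parameter is what allows us to reach $\nu$ modulo a large integer.

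\begin{thm}\label{Thm:Equation}
Let $P$ be a convex quadrilateral of height $H$. For a suitable labelling of its points, $P$ carries a pair $(q,\lambda)$ in which $q$ has rank $j\in\{1,2\}$ and $\lambda$ is convex modulo an integer $M$ satisfying
\[
M^j\geq(H/2)^{4/5}.
\]
\end{thm}

\begin{proof}
Label the points so that $|\pi_0|$ is the least of the $|\pi_i|$, and translate so that $P_0=0$. Put
\[
a_1=\pi_2-\pi_3,\qquad a_2=\pi_3-\pi_1,\qquad a_3=\pi_1-\pi_2 .
\]
Both signs occur among $\pi_1,\pi_2,\pi_3$, and one of these has absolute value $H$. So some $|a_i|$ exceeds $H$. Since $a_1+a_2+a_3=0$, we obtain
\begin{equation}\label{Eq:size}
a_1^2+a_2^2+a_3^2\geq\tfrac32H^2 .
\end{equation}
Let $g=\gcd(a_1,a_2,a_3)$. We give two pairs, the first suited to large $g$ and the second to small $g$.

\smallskip
\emph{A pair of rank two.} We have $\pi_1\equiv\pi_2\equiv\pi_3\pmod g$, and hence $\pi\equiv\pi_1\nu\pmod g$. The entries of $\pi$ have no common factor, so $\pi_1$ is coprime to $g$. Thus $\pi$ is convex modulo $g$.

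The rational forms $q$ with $\sum_i\pi_iq(P_i)=0$ make up a vector space of dimension at least two. This space contains a form of rank two, since the sum of two non-proportional forms of rank one has rank two. Clearing denominators gives a quadratic form $q$ of rank two for which $(q,\pi)$ satisfies \eqref{Eq:carry}. If $g^2\geq(H/2)^{4/5}$, we are done.

\smallskip
\emph{A pair of rank one.} Put $b_0=0$ and $b_i=a_i/g$ for $i=1,2,3$. Then
\[
\sum_i\nu_ib_i=0,\qquad\sum_i\pi_ib_i=0 .
\]
Up to scaling, the only linear relation among $P_1,P_2,P_3$ has coefficients $\pi_1,\pi_2,\pi_3$. So the second identity gives a nonzero linear form $f\colon\Q^2\to\Q$ with $f(P_i)=b_i$ for all $i$. Let $q$ be a nonzero multiple of $f^2$ with integer coefficients. Define
\[
U=\sum_i\nu_ib_i^2=b_1^2+b_2^2+b_3^2,\qquad V=\sum_i\pi_ib_i^2,\qquad h=\gcd(U,V),
\]
and
\[
M=\frac Uh,\qquad\lambda=\frac Vh\,\nu-M\pi .
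\]
Then $\sum_i\lambda_ib_i^s=0$ for $s=0,1,2$. Hence $\sum_i\lambda_i(f(\x)+nb_i)^2=0$, that is, $P$ carries $(q,\lambda)$. As $V/h$ is coprime to $M$, the vector $\lambda$ is convex modulo $M$.

It remains to bound $h$. With $\sigma=\pi_1+\pi_2+\pi_3$ we have
\[
3\pi_1=\sigma+g(b_3-b_2),\quad 3\pi_2=\sigma+g(b_1-b_3),\quad 3\pi_3=\sigma+g(b_2-b_1).
\]
Multiplying by $b_1^2,b_2^2,b_3^2$ and adding gives
\[
3V=\sigma U+g\Delta,\qquad\text{where }\ \Delta=(b_1-b_2)(b_2-b_3)(b_3-b_1).
\]
So $h$ divides both $U$ and $g\Delta$, and therefore $h\leq g\gcd(U,\Delta)$.

We claim that $\gcd(U,\Delta)\leq6$. The integers $b_1,b_2,b_3$ have sum zero and no common factor, so they are pairwise coprime. We have $U=2W$, where
\[
W=b_1^2+b_1b_2+b_2^2=(b_1-b_2)^2+3b_1b_2 .
\]
A prime dividing $b_1-b_2$ does not divide $b_1b_2$. If it also divides $W$, it must therefore be $3$. By symmetry the same holds for the other two factors of $\Delta$. Moreover $9\nmid W$: if $3\mid W$, then $3\mid b_1-b_2$, so $W\equiv3b_1b_2\not\equiv0\pmod 9$. Thus $\gcd(W,\Delta)$ divides $3$, which proves the claim.

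By the claim and \eqref{Eq:size},
\[
M\geq\frac{U}{6g}=\frac{a_1^2+a_2^2+a_3^2}{6g^3}\geq\frac{(H/2)^2}{g^3}.
\]
If $g^2<(H/2)^{4/5}$, then $g^3<(H/2)^{6/5}$, and so $M>(H/2)^{4/5}$.
\end{proof}

\section{Affine nilsystems and their finite models}

In this section $q$ is a quadratic form of rank $j$, and $P$ is a convex quadrilateral with $P_0=0$. Since $P_1$ and $P_2$ are linearly independent, we can fix $J\subseteq\{1,2\}$ with $|J|=j$ such that the linear forms $\beta(\,\cdot\,,P_i)$, $i\in J$, are linearly independent.

\subsection{The affine nilsystem of a quadratic form}\label{Sec:Nil}

Let $\theta$ be irrational, and let $\mu$ be the Haar measure on $X=\T^2\times\T$. For $\n\in\Z^2$ define
\[
T_\n(\bu,w)=\bigl(\bu+\theta\n,\ w+\beta(\bu,\n)+\theta q(\n)\bigr).
\]
These are unipotent affine maps, so they preserve $\mu$. The definition of $\beta$ gives $T_{\mathbf m}T_\n=T_{\mathbf m+\n}$. For $n\in\Z$, we denote the last coordinate of $T_{nP_i}(\bu,w)$ by
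\begin{equation}\label{Eq:wi}
w_i=w+n\beta(\bu,P_i)+\theta n^2q(P_i).
\end{equation}

\begin{prop}\label{Prop:Nil}
The system $(X,\mathcal B(X),\mu,(T_\n)_{\n\in\Z^2})$ is ergodic. For each $n\neq0$, the map
\[
(\bu,w)\mapsto\bigl(w_0,(w_i-w_0)_{i\in J}\bigr)
\]
sends $\mu$ to the Haar measure on $\T^{1+j}$.
\end{prop}

\begin{proof}
Let $\sum c_{\bk,l}\,e(\bk\cdot\bu+lw)$ be an invariant function in $L^2(\mu)$, and let $B\neq0$ be the matrix of $\beta$. Invariance gives $|c_{\bk,l}|=|c_{\bk+lB\n,l}|$ for all $\n$. When $l\neq0$, this equates infinitely many terms of a square summable family, so $c_{\bk,l}=0$. When $l=0$, invariance gives $c_{\bk,0}=e(\theta\,\bk\cdot\n)c_{\bk,0}$ for all $\n$, so $c_{\bk,0}=0$ unless $\bk=0$. The function is therefore constant.

We have $w_0=w$. Also, $(w_i-w_0)_{i\in J}$ is a translate of $(n\beta(\bu,P_i))_{i\in J}$. The latter is a homomorphism $\T^2\to\T^j$ given by an integer matrix of rank $j$. It is therefore surjective, and sends Haar measure to Haar measure.
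\end{proof}

\subsection{The model over $\F_p^2$}

For a prime $p$, define $F_p\colon\F_p^2\to\T$ by $F_p(\x)=q(\x)/p$.

\begin{prop}\label{Prop:Model}
Let $\Omega\subseteq\T^{1+j}$ be a finite union of boxes. As $p\to\infty$, the proportion of $\x\in\F_p^2$ for which
\[
\Bigl(F_p(\x),\bigl(F_p(\x+dP_i)-F_p(\x)\bigr)_{i\in J}\Bigr)\in\Omega
\]
tends to the Haar measure of $\Omega$, uniformly over integers $d$ not divisible by $p$.
\end{prop}

\begin{proof}
It suffices to prove convergence along an arbitrary sequence of pairs $(p,d)$ with $p\to\infty$ and $p\nmid d$. By Weyl's criterion, we must show that for each fixed nonzero $(k_0,(k_i)_{i\in J})\in\Z^{1+j}$ the averages
\[
\frac1{p^2}\sum_{\x\in\F_p^2}e\Bigl(\frac1p\Bigl(k_0q(\x)+d\sum_{i\in J}k_i\beta(\x,P_i)\Bigr)\Bigr)
\]
tend to zero. Here we have dropped a constant factor of modulus one. If $k_0\neq0$, then for large $p$ the polynomial in the exponent has degree two modulo $p$, and the Gauss sum estimate bounds the average by $p^{-1/2}$. If $k_0=0$, then by the choice of $J$ it is a nonzero linear form modulo every large $p$, and the average vanishes.
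\end{proof}

\section{Proofs of the main theorems}

Let $P$ be a convex quadrilateral with $H(P)>486$. Take the labelling and the data $q,\lambda,j,M$ from Theorem \ref{Thm:Equation}, and translate so that $P_0=0$. Then $M^j>81$, so $M\geq4$. Furthermore
\[
1+j\log_3M\geq\ell(P).
\]
Given $\ell<\ell(P)$, we can therefore fix $\eta$ with
\begin{equation}\label{Eq:eta}
0<\eta<\log_3M,\qquad\ell<1+j\eta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm:Ergodic}]
Consider the system attached to $q$ in Section \ref{Sec:Nil}. It does not depend on $\ell$, and it is ergodic by Proposition \ref{Prop:Nil}. For small $\alpha$, let $I$ be given by Theorem \ref{Thm:Circle}, and put $A=\T^2\times I$. Then $\mu(A)=\alpha$.

Let $n\neq0$, and suppose that $T_{nP_i}(\bu,w)\in A$ for $i=0,\dots,3$. Then the four values $w_i$ in \eqref{Eq:wi} lie in $I$. By \eqref{Eq:carry} they satisfy $\sum_i\lambda_iw_i=0$. Theorem \ref{Thm:Circle} now gives
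\[
w_0\in I\quad\text{and}\quad\|w_i-w_0\|<\alpha^\eta\ \text{ for } i\in J .
\]
Using Proposition \ref{Prop:Nil}, we conclude that
\[
\mu\Bigl(\bigcap_{i=0}^3T_{nP_i}^{-1}A\Bigr)\leq\alpha\,(2\alpha^\eta)^j .
\]
This bound does not depend on $n$. By \eqref{Eq:eta} it is less than $\alpha^\ell$ once $\alpha$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Finite}]
For small $\alpha$, apply Theorem \ref{Thm:Circle} with $2\alpha$ in place of $\alpha$ to obtain a set $I$. Let $N$ be large, choose a prime $p$ with $N<p\leq2N$, and put
\[
A_p=\{\x\in\F_p^2:F_p(\x)\in I\}.
\]
By Proposition \ref{Prop:Model} with $\Omega=I\times\T^j$, we have $|A_p|\geq\alpha p^2$ for large $N$. Averaging over translates, we find $\mathbf z\in\F_p^2$ such that
\[
A=\{\x\in[N]^2:\x+\mathbf z\in A_p\}
\]
has at least $\alpha N^2$ elements.

Suppose that $d\neq0$ and $\x+dP\subseteq A$. Both $\x$ and $\x+dP_1$ lie in $[N]^2$, so $|d|<N$ and $p\nmid d$. Let $\mathbf y=\x+\mathbf z\in\F_p^2$, and note that $\mathbf y$ determines $\x$. The four values $w_i=F_p(\mathbf y+dP_i)$ lie in $I$. They satisfy $\sum_i\lambda_iw_i=0$, because $P$ carries $(q,\lambda)$. Hence
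\[
F_p(\mathbf y)\in I\quad\text{and}\quad\|F_p(\mathbf y+dP_i)-F_p(\mathbf y)\|<(2\alpha)^\eta\ \text{ for } i\in J .
\]
By Proposition \ref{Prop:Model}, the number of such $\mathbf y$ is at most
\[
\bigl(2^j(2\alpha)^{1+j\eta}+o(1)\bigr)p^2\leq\bigl(16(2\alpha)^{1+j\eta}+o(1)\bigr)N^2
\]
as $N\to\infty$, uniformly in $d$. Thus $\pdd_P(\alpha)\leq16(2\alpha)^{1+j\eta}$. By \eqref{Eq:eta}, this is less than $\alpha^\ell$ for all small $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Exceptions}]
If $P$ is not a convex quadrilateral in $\Z^2$, the second part of Theorem \ref{Thm:SSZ} applies. If it is one, and $H(P)>2\cdot3^{5(\ell-1)/4}$, then $H(P)>486$ and $\ell<\ell(P)$, so Theorem \ref{Thm:Finite} applies. Finally, only finitely many relations have height below a given bound, and each determines a single affine type.
\end{proof}

\begin{rem}
The proofs of Theorems \ref{Thm:Ergodic} and \ref{Thm:Finite} use only that $P$ carries a pair of rank $j$ whose equation is convex modulo $M\geq4$, and they yield every exponent below $1+j\log_3M$. This can exceed $5$ for heights well below $486$.

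For example, take $P_0=(4,3)$, $P_1=(0,0)$, $P_2=(1,0)$ and $P_3=(0,1)$, a quadrilateral of height $6$. The form $11y-8x$ takes the values $1,0,-8,11$ at these points. One checks that $P$ carries
\[
q(x,y)=(11y-8x)^2,\qquad\lambda=(836,-855,55,-36),
\]
and that $\lambda\equiv55\nu\pmod{91}$. Since $1+\log_391>5.1$, we get $\pdd_P(\alpha)<\alpha^{5.1}$ for all small $\alpha$.
\end{rem}

\begin{rem}\label{Rem:limits}
Suppose that $\{0,\dots,L-1\}$ has $\pi$-free subsets of size $L^{1-o(1)}$, where $\pi$ is the relation of $P$. Then the proof of Theorem \ref{Thm:Circle} works for $\lambda=\pi$ and every $\eta>0$. The arguments above, applied to the pair of rank two, would then show that $\pdd_P(\alpha)$ decays faster than any power of $\alpha$. When no two entries of $\pi$ sum to zero, the existence of such sets is a case of Ruzsa's problem on equations of genus one \cite{Ru}, which we do not resolve.
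\end{rem}

\end{document}
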